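\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mo}{M_{\rm out}}
\newcommand{\lab}{\operatorname{lab}}

\begin{document}

\title{Gibbsianness and non-Gibbsianness under the symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Gibbs measures on $\Z^d$ evolved by the stirring process, that is, by Kawasaki dynamics at infinite temperature. For two spin values this is the symmetric exclusion process.

We prove that a high-temperature initial measure stays Gibbs for all times. We also prove that the low-temperature Ising ferromagnet in $d\ge2$ loses the Gibbs property, and that this first happens at a time of order $\e^{-(8d-4)\beta}$. Both statements are uniform in the external field. For this dynamics, they answer a question of van Enter, Fern\'andez, den Hollander and Redig. The proofs combine a two-layer representation in terms of dominos with zero-free regions of partition functions and Pirogov--Sinai theory.
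\end{abstract}

\section{Introduction}\label{Sec_Intro}

Stochastic time evolutions are among the basic transformations of lattice random fields, next to renormalization maps and local thinnings. Such transformations can turn a Gibbs measure into a measure whose conditional probabilities depend discontinuously on remote spins, see~\cite{EFS}. For time evolutions this was discovered by van Enter, Fern\'andez, den Hollander and Redig~\cite{EFHR}. They showed that, under spin flips at high or infinite temperature, a high-temperature initial measure is Gibbs forever, whereas the low-temperature Ising model loses this property in finite time. Later studies concern weakly coupled spin flips~\cite{MN}, diffusions~\cite{KR}, mean-field models~\cite{KL}, continuum particle systems~\cite{JK} and trees~\cite{BKS}.

In~\cite{EFHR} it is asked whether similar phenomena occur under {\em spin-exchange dynamics}, and how the conservation law affects them. The best result we know of is due to Le~Ny and Redig~\cite{LR}: a finite-range Gibbs measure remains Gibbs for a short time under local dynamics, exchanges included. To our knowledge, neither conservation of Gibbsianness for all times nor its loss has been established for spin exchange. The methods for spin flips do not carry over. They rely on exponential relaxation, which a conservative dynamics lacks, and on a transition kernel that is close to a product.

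In this paper we prove both phenomena for spin exchange at infinite temperature, see Table~\ref{table1}. We use the two-layer approach of~\cite{EFS}, as Engler, Jahnel and K\"ulske~\cite{EJK} do for the Bernoulli field thinned to its isolated particles, and we borrow their terminology. They condition on the image, identify the {\em unfixed region} on which the hidden first layer retains some freedom, and describe the resulting constraint model by {\em dominos}, since single sites are too rigid. A conservation law also rules out single-site moves, and our dominos are pairs of sites whose spins are exchanged.

At low temperature, the unfixed region turns out to be the set of isolated particles and isolated holes of the image. The first layer is a hard-core gas of dominos on this region, up to rare defects. We show that this gas crystallizes when the image is a checkerboard.

At high temperature we need control that does not deteriorate with time. We find a zero-free region for first-layer partition functions which survives the stirring of any one domino. This step is a form of the partial symmetrization lemma of Borcea, Br\"and\'en and Liggett~\cite{BBL}, extended to several spin values by restriction to complex lines, an idea of H\"ormander~\cite{Ho}. The absence of zeros is known to imply decay of correlations for Markov fields~\cite{DS,Re}. Our measures need not be Markov, and we deduce quasilocality from a theorem of Bogdanowicz and Pe\l czy\'nski~\cite{Bo,Pe} instead.

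\begin{table}[ht]
\centering
\caption{The Ising ferromagnet under simple exclusion, $d\ge2$, any field}\label{table1}
\smallskip
\begin{tabular}{c|c|c|c}
initial $\beta$ & range of $t$ & evolved measure & reference\\ \hline
small & all $t$ & Gibbs & Thm.~\ref{thm_high}\\
any & $t\le c\,\e^{-(8d-4)\beta}$ & Gibbs & Thm.~\ref{thm_low}\\
large & $C\e^{-(8d-4)\beta}\le t\le c\,\e^{-(8d-5)\beta}$ & non-Gibbs & Thm.~\ref{thm_low}\\
large & later times & open & Sec.~\ref{Sec_Supp}
\end{tabular}
\end{table}

Section~\ref{Sec_Setting} contains the setting and the two theorems, and Section~\ref{Sec_Strategy} reduces them to a series of propositions. Section~\ref{Sec_Supp} discusses the conservation law and the regimes we do not cover. The proofs are in Section~\ref{Sec_Proofs}.

\section{Setting and main results}\label{Sec_Setting}

Let $S$ be a set of $q\ge2$ spin values and $\Omega=S^{\Z^d}$. For $\De\Subset\Z^d$ we write $\nu(\eta_\De)$ for the $\nu$-probability of the cylinder given by $\eta$ on $\De$. A specification $\gamma$ is {\em quasilocal} if all maps $\eta\mapsto\gamma_\La(\zeta_\La|\eta)$ are continuous. We call $\nu$ {\em Gibbs} if it satisfies the DLR equations for a strictly positive quasilocal specification.

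Let $c_{xy}=c_{yx}\ge0$ satisfy $\sup_x\sum_yc_{xy}<\infty$. In the {\em stirring process}, each pair $\{x,y\}$ carries an independent Poisson clock of rate $c_{xy}$, and the spins at $x$ and $y$ are exchanged whenever it rings. We denote by $\mu_t$ the law at time $t$ when the initial law is $\mu$.

The initial law will be a Gibbs measure with formal weight
$$\prod_xw(\sigma_x)\,\exp\Big(-\sum_{A\Subset\Z^d}\Phi_A(\sigma_A)\Big),$$
where $w\colon S\to(0,\infty)$ contains the chemical potentials. The first theorem needs neither finite range nor translation invariance of $\Phi$ or of the rates.

\begin{thm}[Gibbsianness for all times]\label{thm_high}
Let $d\ge1$ and suppose that
\begin{equation}\label{eq_small}
\sup_x\sum_{A\ni x}(8q)^{|A|/2}\,\|\e^{-\Phi_A}-1\|_\infty\le\tfrac13 .
\end{equation}
Then $\mu_t$ is Gibbs for all $w$, all rates and all $t\ge0$. Its single-site conditional probabilities are bounded below by a positive constant that depends only on $w$.
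\end{thm}

For the second theorem we take $S=\{0,1\}$ and identify a configuration with its set of particles. A {\em bond} is a pair of nearest neighbors, and $\partial\sigma$ is the set of bonds with exactly one endpoint in $\sigma$. The Ising model at inverse temperature $\beta$ and field $h$ has formal weight $z^{|\sigma|}\e^{-2\beta|\partial\sigma|}$, where $z=\e^{2h}$. Theorem~\ref{thm_high} covers it for all $h$ as soon as $\e^{|\beta|}\le1+1/(96d)$. The {\em simple exclusion process} has $c_{xy}=1$ on bonds and $c_{xy}=0$ otherwise.

\begin{thm}[Loss of Gibbsianness]\label{thm_low}
For every $d\ge2$ there are $c,C>0$ such that the following holds for all $\beta\ge0$, all $h\in\mathbb R$ and every Ising Gibbs measure $\mu$, evolved by the simple exclusion process.
\begin{enumerate}
\item[(i)] If $t\le c\,\e^{-(8d-4)\beta}$, then $\mu_t$ is Gibbs.
\item[(ii)] If $C\e^{-(8d-4)\beta}\le t\le c\,\e^{-(8d-5)\beta}$, then $\mu_t$ has no quasilocal specification.
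\end{enumerate}
\end{thm}

The interval in (ii) is nonempty once $\e^\beta\ge C/c$. For these $\beta$, the theorem determines the first time of non-Gibbsianness up to a constant factor.

\section{Strategy of proof}\label{Sec_Strategy}

We view $\mu_t$ as the second layer of a system whose first layer consists of the initial configuration and the clocks. Let $\pi_t$ be the random permutation of $\Z^d$ generated by the clocks up to time $t$. The clocks are invariant under time reversal, so
\begin{equation}\label{eq_two}
\mu_t(\eta_\De)=\E\big[\mu(\sigma_{\pi_tx}=\eta_x\text{ for all }x\in\De)\big].
\end{equation}
Second-layer conditional probabilities are thus ratios of constrained first-layer partition functions. We have to decide whether these ratios forget the remote part of $\eta$.

\begin{lem}\label{lem_spec}
Suppose that $\nu$ charges all cylinders. Suppose also that, for each $x$ and $a$, the probabilities $\nu(\sigma_x=a\,|\,\eta_{\De\setminus x})$ are bounded away from zero and converge uniformly in $\eta$ as $\De\uparrow\Z^d$. Then $\nu$ is Gibbs.
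\end{lem}

\begin{proof}
The ratio $\nu(\zeta_\La\eta_{\De\setminus\La})/\nu(\zeta'_\La\eta_{\De\setminus\La})$ is a product of $|\La|$ single-site ratios. Hence $\nu(\zeta_\La|\eta_{\De\setminus\La})$ converges uniformly to a positive continuous limit. These limits inherit consistency, and the DLR equations follow by martingale convergence.
\end{proof}

\subsection{Zero-free first-layer partition functions}\label{Sec_Zero}

To prove Theorem~\ref{thm_high}, we replace the constraints in~\eqref{eq_two} by complex weights. Consider on $\C^S$ the Hermitian form
$$Q(\varphi)=2\Big|\sum_aw(a)\varphi(a)\Big|^2-\sum_a|w(a)\varphi(a)|^2 .$$
It is positive on all nonzero nonnegative functions and negative definite on the hyperplane $\sum w\varphi=0$, so its signature is $(1,q-1)$. Let $W$ be the $Q$-orthogonal complement of the constant function $1$, with Hilbert norm $\|u\|^2=-Q(u)/Q(1)$ and open unit ball $B$. Then $Q(\varphi)>0$ if and only if $\varphi$ is a nonzero multiple of $1+u$ for some $u\in B$. In particular, the indicator of $a\in S$ can be written as
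\begin{equation}\label{eq_ind}
1_a=c_a(1+u^a),\qquad c_a\ne0,\qquad r_0:=\max_a\|u^a\|<1 .
\end{equation}
We call a probability measure $\nu$ {\em zero-free} if
$$F_\nu(u):=\int\prod_x\big(1+u_x(\sigma_x)\big)\,\nu(\mathrm d\sigma)\ne0$$
for all finitely supported $u\colon\Z^d\to B$. Since $F_\nu(0)=1$, Hurwitz' theorem shows that weak limits of zero-free measures are zero-free. Theorem~\ref{thm_high} is the combination of the following three statements.

\begin{prop}[Initial measure]\label{prop_init}
Under~\eqref{eq_small}, the Gibbs measure $\mu$ is unique and zero-free.
\end{prop}

\begin{prop}[Stirring]\label{prop_stir}
If $\nu$ is zero-free, then so is $\nu_t$ for all $t\ge0$.
\end{prop}

\begin{prop}[Quasilocality]\label{prop_quasi}
Every zero-free measure is Gibbs, with single-site conditional probabilities at least $(1-r_0)\min_a|c_a|$.
\end{prop}

\subsection{Transformation into a first-layer domino model}\label{Sec_Dom}

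We turn to the setting of Theorem~\ref{thm_low}. For finite $\eta\subset\Z^d$ put
$$Z(\eta)=\E\big[\e^{-2\beta|\partial(\pi_t\eta)|}\big].$$
The next lemma removes the dependence on $\mu$ when the second layer is empty at infinity.

\begin{lem}\label{lem_vac}
For finite $\eta$ we have $\lim_{\De\uparrow\Z^d}\mu_t(\eta_\De)/\mu_t(\emptyset_\De)=z^{|\eta|}Z(\eta)$.
\end{lem}

For a box $\De$, let $E(\De)$ be the set of bonds inside $\De$, and let $\pi^\De_t$ be generated by the clocks of these bonds alone. For any $\eta\in\Omega$ define
$$\Xi_\De(\eta)=\e^{t|E(\De)|}\,\E\big[\e^{2\beta(|\partial\eta|-|\partial(\pi_t^\De\eta)|)}\big],$$
where only bonds meeting $\De$ are counted in the exponent. If $\eta$ is finite, then
\begin{equation}\label{eq_lim}
\e^{-t|E(\De)|}\,\e^{-2\beta|\partial\eta|}\,\Xi_\De(\eta)\to Z(\eta)\qquad\text{as }\De\uparrow\Z^d.
\end{equation}

A site is {\em isolated} in $\eta$ if all its neighbors carry the opposite spin. The isolated sites form the {\em unfixed region}, and a bond is {\em perfect} if both its endpoints lie there. Two bonds are {\em in conflict} if they share a site or are joined by a bond. {\em Components} of a set of bonds refer to this relation. Put
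$$\lambda=\e^{(8d-4)\beta}\sinh t+\cosh t-1,\qquad \eps=\exp\big(t\,\e^{(8d-5)\beta}\big)-1 .$$

\begin{lem}\label{lem_dom}
We have
\begin{equation}\label{eq_dom}
\Xi_\De(\eta)=\sum_{G\subset E(\De)}\ \prod_{K\text{ component of }G}v_\eta(K).
\end{equation}
The weight $v_\eta(K)\ge0$ depends only on the spins within distance one of $K$. It is invariant under $\eta\mapsto\eta^{\rm c}$ and under lattice isometries acting on $\eta$ and $K$. Moreover, $v_\eta(K)=\lambda$ if $K$ is a single perfect bond, and $v_\eta(K)\le\eps^{|K|}$ otherwise.
\end{lem}

Components consisting of a single perfect bond are called {\em dominos}, and all other components are {\em defects}. The first layer is therefore a hard-core gas of dominos with activity $\lambda$, perturbed by defects.

\begin{prop}[Dilute dominos]\label{prop_dilute}
There is $\delta_0(d)>0$ such that $\mu_t$ is Gibbs if $\max(\lambda,\eps)\le\delta_0$.
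\end{prop}

\begin{prop}[Dense dominos]\label{prop_dense}
There is $\delta_1(d)>0$ such that $\mu_t$ has no quasilocal specification if $\max(1/\lambda,\eps)\le\delta_1$.
\end{prop}

These two propositions imply Theorem~\ref{thm_low}. Indeed, let $c\le1$. In case (i) we have $\lambda\le3c$ and $\eps\le2c$, and in case (ii) we have $\lambda\ge C$ and $\eps\le2c$.

\section{The conservation law and the remaining regimes}\label{Sec_Supp}

\subsection{Effects of the conservation law}

For spin flips, the behavior of the evolved Ising measure depends on the field~\cite{EFHR}. Here the two layers contain the same number of particles, so the field enters Lemma~\ref{lem_vac} only through the factor $z^{|\eta|}$. Consequently the loss in Theorem~\ref{thm_low} also occurs in arbitrarily strong fields, where $\mu$ is close to a constant configuration.

The hidden phase transition is of a different kind as well. The first layer cannot pass to the plus or the minus phase, because its density is tied to that of the image. Given a checkerboard at time $t$, the configuration at time $0$ orders instead into slabs of width two. There are $d$ directions and four positions for these slabs, and remote second-layer spins select one of the $4d$ patterns.

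\subsection{Regimes that are not covered}

We do not know whether the low-temperature Ising measure stays non-Gibbs at all times after the interval in Theorem~\ref{thm_low}(ii). Condition~\eqref{eq_small} is not optimized, and we make no claim about all times for temperatures near the critical one. Finally, both theorems concern exchange rates that do not depend on the configuration. Kawasaki dynamics at finite temperature is not treated.

\section{Proofs}\label{Sec_Proofs}

\subsection{Proof of Proposition~\ref{prop_init}}

We use an induction in the style of Dobrushin~\cite{Do}. Call $m\in\C^S$ {\em admissible} if $\sum_am(a)=1$ and $\sum_a|m(a)|\le\sqrt{2q}$. Point masses are admissible. By the Cauchy--Schwarz inequality, so is $w\varphi/\sum w\varphi$ whenever $Q(\varphi)>0$.

For a finite family $\mathcal A$ of finite sets and admissible $m=(m_x)$, let $Y(\mathcal A,m)$ be the integral of $\prod_{A\in\mathcal A}\e^{-\Phi_A}$ against the product of the $m_x$. Put $\delta_A=(8q)^{|A|/2}\|\e^{-\Phi_A}-1\|_\infty$. We claim that, for all such $m$ and all $A\notin\mathcal A$,
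\begin{equation}\label{eq_induct}
Y(\mathcal A,m)\ne0\qquad\text{and}\qquad\Big|\frac{Y(\mathcal A\cup\{A\},m)}{Y(\mathcal A,m)}-1\Big|\le\delta_A .
\end{equation}
Assume this for all families smaller than $\mathcal A$. Then $Y(\mathcal A,m)\neq0$, since $Y(\emptyset,m)=1$ and all $\delta_{A'}\le1/3$. Let $m'$ differ from $m$ only at $x$. After removing the sets containing $x$, one at a time, the two integrals agree. Hence
$$\Big|\frac{Y(\mathcal A,m')}{Y(\mathcal A,m)}\Big|\le\prod_{A'\ni x}\frac{1+\delta_{A'}}{1-\delta_{A'}}\le\frac{1+1/3}{1-1/3}=2 .$$
Let $m^{\sigma_A}$ arise from $m$ by placing the point masses at $\sigma_x$ on the sites $x\in A$. Then
$$Y(\mathcal A\cup\{A\},m)-Y(\mathcal A,m)=\sum_{\sigma_A}\big(\e^{-\Phi_A(\sigma_A)}-1\big)\,Y(\mathcal A,m^{\sigma_A})\prod_{x\in A}m_x(\sigma_x).$$
The modulus of the right-hand side is at most $\|\e^{-\Phi_A}-1\|_\infty(2\sqrt{2q})^{|A|}|Y(\mathcal A,m)|$. This proves~\eqref{eq_induct}.

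Let $\mu^\De$ be the product measure with weights $w$, tilted by $\exp(-\sum_{A\subset\De}\Phi_A)$. Then $F_{\mu^\De}(u)$ is a nonzero multiple of $Y(\{A\subset\De\},m)$ with $m_x\propto w(1+u_x)$, so $\mu^\De$ is zero-free. Condition~\eqref{eq_small} implies $\sup_x\sum_{A\ni x}(|A|-1)\operatorname{osc}\Phi_A<2$, which gives uniqueness of the Gibbs measure~\cite[Theorem 8.7, Proposition 8.8]{Ge}. Hence $\mu^\De\to\mu$ weakly, and $\mu$ is zero-free.\qed

\subsection{Proof of Proposition~\ref{prop_stir}}

The main step concerns a single domino.

\begin{lem}\label{lem_swap}
Let $f\colon W\times W\to\C$ be affine in each variable and without zeros in $B\times B$. Then, for $\theta\in[0,1]$, the function $\theta f(u,v)+(1-\theta)f(v,u)$ has no zeros in $B\times B$.
\end{lem}

\begin{proof}
We may assume $u\ne v$. The complex line through $u$ and $v$ meets $B$ in a disc. Parametrize this disc by a M\"obius map $\psi$ of the unit disc, with denominator $1+\alpha_0\zeta$ and $|\alpha_0|<1$. By moving the hyperbolic midpoint of $u$ and $v$ to the origin and rotating, we can arrange that $\psi(r)=u$ and $\psi(-r)=v$ for some $r\in(0,1)$. Then
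$$g(\zeta)=(1-\alpha_0^2\zeta^2)\,f(\psi(\zeta),\psi(-\zeta))$$
is a polynomial of degree at most two without zeros in the open unit disc. Thus $g(\zeta)=g(0)(1-\alpha_1\zeta)(1-\alpha_2\zeta)$ with $|\alpha_1|,|\alpha_2|\le1$, and
$$\frac{f(u,v)}{f(v,u)}=\frac{g(r)}{g(-r)}=\frac{1-\alpha_1r}{1+\alpha_1r}\cdot\frac{1-\alpha_2r}{1+\alpha_2r}.$$
Both factors have positive real part, so the product is not in $(-\infty,0]$.
\end{proof}

Running only the clock of $\{x,y\}$ replaces $F_\nu$ by a convex combination of $F_\nu$ and the same function with $u_x$ and $u_y$ interchanged. By Lemma~\ref{lem_swap}, with all other variables frozen, the new measure is zero-free. The evolution by finitely many clocks is a weak limit of compositions of such steps, by the Lie product formula. The full evolution is a weak limit of evolutions by finitely many clocks, because the spin at a given site and time is traced back through finitely many rings. Since weak limits of zero-free measures are zero-free, the proposition follows.\qed

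\subsection{Proof of Proposition~\ref{prop_quasi}}

Let $\mathcal U$ be the space of finitely supported maps from a countable set to $W$, with the supremum norm. The following lemma is the theorem of Bogdanowicz and Pe\l czy\'nski~\cite{Bo,Pe}. We include its short proof.

\begin{lem}\label{lem_BP}
Let $T$ be a bounded $k$-linear form on $\mathcal U$. Let $s(\La)$ be the supremum of $|T(u^1,\dots,u^k)|$ over all $u^i$ of norm at most one with $u^1=0$ on $\La$. Then $s(\La)\to0$ as the finite set $\La$ exhausts the index set.
\end{lem}

\begin{proof}
We use induction on $k$. Suppose that $s(\La)>2\delta>0$ for all finite $\La$, and fix a finite set $\La_0$. Freezing one of the arguments $u^2,\dots,u^k$ at a basis vector supported in $\La_0$ gives finitely many $(k-1)$-linear forms. By the induction hypothesis there is $\La\supset\La_0$ with the following property: if $u^1=0$ on $\La$, then setting the other arguments to zero on $\La_0$ changes $T$ by at most $\delta$. For $k=1$ this is trivial. Hence there is a tuple in the unit ball that vanishes on $\La_0$ and has $|T|\ge\delta$.

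Repeating this and adjusting phases, we obtain tuples $(u^1_j,\dots,u^k_j)$, $j=1,\dots,N$, with $T(u^1_j,\dots,u^k_j)\ge\delta$, such that different tuples have disjoint supports. Let $\xi^i_j$, $i\ge2$, be independent symmetric signs, and put $\xi^1_j=\prod_{i\ge2}\xi^i_j$. Then
$$N\delta\le\sum_jT(u^1_j,\dots,u^k_j)=\E\,T\Big(\sum_j\xi^1_ju^1_j,\dots,\sum_j\xi^k_ju^k_j\Big)\le\|T\|,$$
which fails for large $N$.
\end{proof}

Let $\nu$ be zero-free. By~\eqref{eq_ind} it charges all cylinders. Fix a site $x$. For finitely supported $u\colon\Z^d\setminus\{x\}\to B$, define a linear functional on $\C^S$ by
$$\ell_u(\varphi)=F_\nu(u)^{-1}\int\varphi(\sigma_x)\prod_{y\ne x}\big(1+u_y(\sigma_y)\big)\,\nu(\mathrm d\sigma).$$
We have $\ell_u(1)=1$ and $\ell_u(1+v)\ne0$ for $v\in B$. This forces $|\ell_u(v)|\le\|v\|$ on $W$. Hence $g(u):=\ell_u(1_a)$ satisfies
$$(1-r_0)|c_a|\le|g(u)|\le2|c_a|.$$
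If $u_y=u^{\eta_y}$ for $y\in\De\setminus\{x\}$ and $u_y=0$ otherwise, then $g(u)=\nu(\sigma_x=a\,|\,\eta_{\De\setminus x})$. This gives the stated lower bound.

The function $g$ is holomorphic in any finite set of variables. Expand it as $g=\sum_kp_k$, with $p_k$ a homogeneous polynomial of degree $k$. Cauchy's estimate gives $|p_k(u)|\le2|c_a|\,\|u\|_\infty^k$, so the series converges uniformly on $\{\|u\|_\infty\le r_0\}$. By polarization, $p_k$ comes from a bounded symmetric $k$-linear form. The difference $p_k(u)-p_k(u1_\La)$ is a sum of $k$ values of this form, each with one argument vanishing on $\La$. Lemma~\ref{lem_BP} therefore yields
$$\sup_{\|u\|_\infty\le r_0}|g(u)-g(u1_\La)|\to0\qquad\text{as }\La\uparrow\Z^d.$$
So the probabilities $\nu(\sigma_x=a\,|\,\eta_{\De\setminus x})$ are uniformly Cauchy, and Lemma~\ref{lem_spec} applies.\qed

\subsection{Proof of Lemmas~\ref{lem_vac} and~\ref{lem_dom}}

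From now on we work in the setting of Theorem~\ref{thm_low}. We write $\La_r(x)=x+[-r,r]^d\cap\Z^d$ and $\La_r=\La_r(0)$.

\begin{proof}[Proof of Lemma~\ref{lem_vac}]
For finite $\xi$ put $g(\xi)=\mu(\sigma\cap\xi=\emptyset)$. Let $\De\supset\eta$ and $\xi_s=\pi_s\De$. By~\eqref{eq_two},
$$\frac{\mu_t(\eta_\De)}{\mu_t(\emptyset_\De)}=\widehat\E[R],\qquad R=\frac{\mu(\sigma\cap\xi_t=\pi_t\eta)}{g(\xi_t)},\qquad\frac{\mathrm d\widehat\Prob}{\mathrm d\Prob}=\frac{g(\xi_t)}{\E g(\xi_t)} .$$
The DLR equations give $R\le(z\e^{4d\beta})^{|\eta|}$. They also give $R=z^{|\eta|}\e^{-2\beta|\partial(\pi_t\eta)|}$ whenever all neighbors of $\pi_t\eta$ lie in $\xi_t$.

The measure $\widehat\Prob$ is a Doob transform. Under it, the clock of a bond $b$ rings at time $s$ with intensity $H_s(\xi^b)/H_s(\xi)$. Here $\xi=\xi_{s-}$, the set $\xi^b$ results from the exchange along $b$, and $H_s(\xi)=\E g(\pi_{t-s}\xi)$. This intensity equals one if $b\subset\xi$. It is always bounded by a constant $C'=C'(d,\beta,h)\ge1$. Indeed, $\pi_{t-s}\xi^b$ and $\pi_{t-s}\xi$ differ by moving at most one site, and adding a site to a set changes $g$ by a bounded factor.

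Thus the rings under $\widehat\Prob$ can be realized as a subset of Poisson clocks of rate $C'$. Fix $L$. For $\xi_s^{\rm c}$ to reach $\La_L$ by time $t$, a time-ordered chain of rings must join $\De^{\rm c}$ to $\La_L$. This has probability at most
$$|\La_L|\sum_{k\ge\operatorname{dist}(\La_L,\De^{\rm c})}\frac{(2dC't)^k}{k!},$$
which tends to zero as $\De\uparrow\Z^d$. As long as $\xi_s\supset\La_L$, the clocks in $E(\La_L)$ have intensity one. So their law converges in total variation to that of independent rate-one clocks. Under the latter law, $\pi_s\eta$ stays in $\La_{L-1}$ up to time $t$ with probability tending to one as $L\to\infty$. Since $R$ is bounded, $\widehat\E[R]\to z^{|\eta|}Z(\eta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_dom}]
Let the {\em gain} $J(b_1,\dots,b_n)$ be the decrease of $|\partial\eta|$ caused by successive exchanges along $b_1,\dots,b_n$. Then
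$$\Xi_\De(\eta)=\sum_{n\ge0}\frac{t^n}{n!}\sum_{b_1,\dots,b_n\in E(\De)}\e^{2\beta J(b_1,\dots,b_n)}.$$
Exchanges in different components of $G=\{b_1,\dots,b_n\}$ commute. Their gains add, because no bond meets two components. This proves~\eqref{eq_dom}, with $v_\eta(K)$ given by the same series restricted to sequences whose set of entries is $K$. Locality and the symmetries follow from this formula.

Let $N(b)$ be the set of the $4d-2$ bonds that share exactly one site with $b$. An exchange along $b$ can change membership in $\partial\eta$ only for bonds in $N(b)$. If $b$ is perfect, an odd number of exchanges along $b$ gains $4d-2$ and an even number gains nothing. Hence $v_\eta(\{b\})=\lambda$.

Now let $K$ be any other component. We claim that $J\le(4d-2)n-n/2$. If $n=1$, then either $b_1\notin\partial\eta$ and $J=0$, or $N(b_1)\not\subset\partial\eta$ and $J\le4d-3$. If $n\ge2$, let $k(b)$ be the number of $i$ with $b\in N(b_i)$. Each $b_i$ equals or is in conflict with some $b_j$, $j\ne i$. So each $N(b_i)$ contains a bond with $k(b)\ge2$, and
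$$J\le\Big|\bigcup_iN(b_i)\Big|=(4d-2)n-\sum_{b\colon k(b)\ge2}(k(b)-1)\le(4d-2)n-\frac n2 .$$
Each ring therefore contributes at most $t\e^{(8d-5)\beta}$, and summing over sequences gives $v_\eta(K)\le\eps^{|K|}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_dilute}}

We use the cluster expansion in the following form, see~\cite{KP} and~\cite[Chapter 5]{FV}.

\medskip\noindent
{\bf (CE)} Consider a graph of bounded degree. Polymers are finite connected vertex sets, and two polymers are compatible if their union is not connected. There is $\tau>0$, depending only on the maximal degree, with the following property. If the weights satisfy $0\le v(K)\le\e^{-\tau|K|}$, then the logarithm of the partition function of compatible families in a finite set $V$ equals $\sum_{X\subset V}\phi(X)$. Here $\phi(X)$ depends only on the weights of polymers in $X$, vanishes unless $X$ is connected, and satisfies $\sum_{X\ni x}|\phi(X)|\e^{|X|}\le1$ for every vertex $x$.
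\medskip

Let $\mu^\De_t$ be the evolution of $\mu$ by the clocks in $E(\De)$. This dynamics has a symmetric transition matrix, conserves the number of particles in $\De$, and does not change the exterior. Hence, under $\mu_t^\De$, the conditional probability of $\eta_\De$ given $\eta_{\De^{\rm c}}$ is proportional to the Ising weight of $\eta_\De$ times $\Xi_\De(\eta)$. The conditional odds for a particle at $x\in\De$ are therefore the Ising odds multiplied by $\Xi_\De(\eta\cup x)/\Xi_\De(\eta\setminus x)$.

For small $\delta_0$, (CE) applies to~\eqref{eq_dom}, uniformly in $\eta$. The logarithm of the last ratio is then
$$\sum_{X\subset E(\De)}\big(\phi_{\eta\cup x}(X)-\phi_{\eta\setminus x}(X)\big),$$
and only sets $X$ within distance one of $x$ contribute. As $\De\uparrow\Z^d$, this sum of local functions converges uniformly. So the single-site kernels of $\mu_t^\De$ converge uniformly to positive continuous kernels $\gamma_x$. Since $\mu^\De_t\to\mu_t$ weakly, $\mu_t$ satisfies the DLR equations for the $\gamma_x$. In particular it charges all cylinders, and its conditional probabilities given $\eta_{\De\setminus x}$ are averages of $\gamma_x$ over cylinders. Lemma~\ref{lem_spec} now applies.\qed

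\subsection{Proof of Proposition~\ref{prop_dense}}

Let $\chi=\{x\colon\sum_ix_i\text{ is even}\}$ be the checkerboard, in which every bond is perfect. Constants $c,C$ in this section depend only on $d$ and may change from line to line. Two sites are {\em $*$-adjacent} if their $\ell_\infty$-distance is one.

\subsubsection{Densest packings}

A {\em packing} is a set $M$ of bonds without conflicts. For a plaquette $P$, let $n_P(M)$ be the number of its corners covered by $M$. A covered site has exactly one covered neighbor, so $n_P(M)\le2$. We call $P$ {\em deficient} if $n_P(M)<2$. For $\kappa=(i,a)\in\{1,\dots,d\}\times\Z/4\Z$ put
$$M^\kappa=\Big\{\{x,x+e_i\}\colon x_i+2\sum_{j\ne i}x_j\equiv a\bmod4\Big\}.$$
These $4d$ sets are packings without deficient plaquettes, and every bond belongs to exactly one of them.

\begin{lem}\label{lem_ground}
Every packing without deficient plaquettes is one of the $M^\kappa$.
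\end{lem}

\begin{proof}
Call a bond {\em flat} if its endpoints are both covered or both uncovered. A plaquette with two covered corners has either no flat bond or exactly two, which are opposite. So if $\{x,x+e_i\}$ is flat, then so are all bonds $\{y,y+e_i\}$ with $y_i=x_i$. Two such families with different directions would meet in a plaquette, which is impossible. The bonds of the packing are flat, so exactly one direction $i$ has flat bonds.

In all other directions, covered and uncovered sites alternate. On a line in direction $i$, the covered runs have length two. The neighboring line is complementary, so the uncovered runs have length two as well. This describes $M^{(i,a)}$ for some $a$.
\end{proof}

It follows that the lattice isometries permute the $M^\kappa$, and they do so transitively. By compactness there is $R=R(d)\ge4$ such that a packing without deficient plaquettes in $\La_R(x)$ agrees with some $M^\kappa$ on all bonds meeting $\La_3(x)$.

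\subsubsection{Second-layer boundary conditions}

Fix $\kappa$ and $n\ge10$, and let $\Mo=M^\kappa\setminus E(\La_n)$. Perform the exchanges along all bonds of $\Mo$ in $\chi$, and then delete the particles outside $\La_{n+5}$. The result is a finite configuration $\eta^\kappa_n$ that agrees with $\chi$ on $\La_{n-1}$.

We claim that the perfect bonds of $\eta_n^\kappa$ are exactly the bonds not in conflict with $\Mo$. Before the deletion, a site is isolated if and only if neither it nor a neighbor is covered by $\Mo$. This gives the claim at that stage. It also shows that all isolated sites lie in $\La_{n+1}$, because every site is covered by $M^\kappa$ or adjacent to a covered site. The deletion creates no isolated holes. Every perfect bond contains an isolated hole, so the deletion does not change the perfect bonds.

For a box $\De\supset\La_{n+10}$, let $\Prob_\eta$ be the probability measure on sets $G\subset E(\De)$ given by the terms of~\eqref{eq_dom}. For $\eta=\eta^\kappa_n$, we encode $G$ by the pair $(M,D)$, where $M$ is the union of $\Mo$ and the dominos, and $D$ is the union of the defects. By the claim, $M$ is a packing.

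Each site lies in $2d(d-1)$ plaquettes. Hence, with $\vartheta=\lambda^{-1/(4d(d-1))}$, the probability of $G$ is proportional to
\begin{equation}\label{eq_weight}
\prod_P\vartheta^{\,2-n_P(M)}\prod_{K\text{ defect}}v_\eta(K).
\end{equation}
We call this the {\em boundary model}. The {\em bulk model} has the same weight, with $\eta=\chi$ and $\Mo=\emptyset$. Its configurations are those sets $G$ that differ from some $M^{\kappa}$ in finitely many bonds. By Lemma~\ref{lem_dom}, the bulk model is invariant under all lattice isometries. We put $\delta=\max(\vartheta,\eps)$, which is as small as we like if $\delta_1$ is small.

\subsubsection{Contours}

We use the contour decomposition of Pirogov--Sinai theory, as in~\cite{Za} and~\cite[Chapter 7]{FV}. A site $x$ is {\em $\kappa$-correct} if, on the bonds meeting $\La_3(x)$, the packing $M$ agrees with $M^\kappa$ and $D$ is empty. It is {\em incorrect} if this holds for no $\kappa$. Two $*$-adjacent correct sites have the same label $\kappa$.

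Let $\bar\gamma$ be a $*$-component of the incorrect sites, and let $A$ be a $*$-component of the complement of $\bar\gamma$. The sites of $A$ that are $*$-adjacent to $\bar\gamma$ are correct and form a $*$-connected set, so they share a label $\lab(A)$. Replace the configuration in each such $A$ by $M^{\lab(A)}$. This gives a configuration $\gamma$ whose set of incorrect sites is $\bar\gamma$, and which we call a {\em contour}. Its {\em type} is the label of the infinite component. The finite components are its {\em interior components}.

Let $\rho(\gamma)$ be the weight~\eqref{eq_weight} of $\gamma$. Every deficient plaquette and every defect lies in a single $*$-component of incorrect sites, so~\eqref{eq_weight} factorizes over contours. Every hard constraint involves only bonds that meet one cube $\La_3(x)$. Configurations can therefore be cut and glued along correct sites.

Each site of $\bar\gamma$ is within distance $R$ of a deficient plaquette or a defect bond of $\gamma$. There are thus at least $c|\bar\gamma|$ of these, and each contributes at most $\delta$ to $\rho(\gamma)$. A set $X$ supports at most $C^{|X|}$ contours. In both models we obtain the Peierls bound
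\begin{equation}\label{eq_Peierls}
\sum_{\gamma\colon\bar\gamma=X}\rho(\gamma)\le(C\delta^{c})^{|X|}.
\end{equation}

Let $V$ be finite with $*$-connected complement, and let $\partial^*V$ be the set of its sites that are $*$-adjacent to $V^{\rm c}$. Denote by $\Theta_\kappa(V)$ the total weight, in the bulk model, of the configurations in which all sites of $V^{\rm c}\cup\partial^*V$ are $\kappa$-correct.

\begin{lem}\label{lem_PS}
There is $C_0=C_0(d)$ such that, for small $\delta$, all such $V$ and all $\kappa,\kappa'$,
$$\Theta_{\kappa'}(V)\le\e^{C_0|\partial^*V|}\,\Theta_\kappa(V).$$
\end{lem}

\begin{proof}
Sum over the external contours, multiply and divide by $\Theta_\kappa(A)$ for each interior component $A$, and iterate. This represents $\Theta_\kappa(V)$ as the partition function of compatible $*$-connected polymers $X\subset V\setminus\partial^*V$, with weights
$$y_\kappa(X)=\sum_{\gamma\text{ of type }\kappa,\ \bar\gamma=X}\rho(\gamma)\prod_{A\text{ interior}}\frac{\Theta_{\lab(A)}(A)}{\Theta_\kappa(A)} .$$
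Let $\widehat\Theta_\kappa(V)$ be the same partition function with the truncated weights $\min(y_\kappa(X),\e^{-\tau|X|})$, where $\tau$ is taken from (CE). Let $\phi_\kappa$ be its cluster terms and put $f_\kappa(x)=\sum_{X\ni x}\phi_\kappa(X)/|X|$. A $*$-connected set that meets $V$ and is not contained in $V\setminus\partial^*V$ must meet $\partial^*V$. Hence
$$\Big|\log\widehat\Theta_\kappa(V)-\sum_{x\in V}f_\kappa(x)\Big|\le|\partial^*V|.$$
The function $f_\kappa$ is bounded by one and has period four in each direction. Its mean does not depend on $\kappa$, by the symmetry of the bulk model. Splitting $V$ into full period cells and a remainder of size at most $C|\partial^*V|$, we obtain the asserted inequality for $\widehat\Theta$, with $C_0$ independent of $\delta$.

It remains to show that $\Theta_\kappa(V)=\widehat\Theta_\kappa(V)$ for all $\kappa$, which we do by induction on $|V|$. The interior components $A$ of a polymer $X$ in $V$ are strictly smaller than $V$ and have $*$-connected complements. Moreover, $\sum_A|\partial^*A|\le3^d|X|$. The induction hypothesis and~\eqref{eq_Peierls} give
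$$y_\kappa(X)\le\big(C\delta^c\,\e^{3^dC_0}\big)^{|X|}\le\e^{-\tau|X|}$$
for small $\delta$. So the truncation has no effect in $V$.
\end{proof}

\begin{lem}\label{lem_order}
For small $\delta$, uniformly in $n$ and $\De$, the origin is $\kappa$-correct with $\Prob_{\eta_n^\kappa}$-probability at least $3/4$.
\end{lem}

\begin{proof}
All remote sites are $\kappa$-correct. So if the origin is not, it lies in the support or in an interior component of an external contour $\gamma$, which has type $\kappa$.

If $x\notin\La_{n-3}$, then a whole face of $\La_3(x)$ lies outside $\La_n$, and this face meets a bond of $\Mo$. Thus $x$ cannot be $\kappa'$-correct for $\kappa'\ne\kappa$. Consequently, every interior component $A$ with $\lab(A)\ne\kappa$ has $\partial^*A\subset\La_{n-3}$, and hence $A\subset\La_{n-3}$. In that region the boundary model and the bulk model coincide.

Now erase $\gamma$. Keep the configuration in the exterior and in the interior components with label $\kappa$. Fill every other interior component $A$ with an arbitrary configuration counted by $\Theta_\kappa(A)$. Comparing total weights and using Lemma~\ref{lem_PS}, we find
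$$\Prob_{\eta_n^\kappa}(\gamma\text{ is an external contour})\le\rho(\gamma)\prod_{A\colon\lab(A)\ne\kappa}\frac{\Theta_{\lab(A)}(A)}{\Theta_\kappa(A)}\le\rho(\gamma)\,\e^{3^dC_0|\bar\gamma|}.$$
At most $C^k$ $*$-connected sets of size $k$ contain or surround the origin. By~\eqref{eq_Peierls}, the sum over $\gamma$ is at most $1/4$ for small $\delta$.
\end{proof}

\subsubsection{Discontinuity of the second-layer conditional probabilities}

Let $b_0=\{0,e_1\}$, which belongs to $M^{(1,0)}$ but not to $M^{(1,1)}$. Let $\eta=\eta_n^\kappa$, and let $\eta'$ arise from $\eta$ by the exchange along $b_0$. Components that are not in conflict with $b_0$ have the same weight for $\eta$ and $\eta'$. Therefore
$$\Xi_\De(\eta)\,\Prob_\eta(b_0\text{ is a domino})=\lambda\,\Xi_\De(\eta')\,\Prob_{\eta'}(\text{no bond of }G\text{ is in conflict with }b_0).$$
In $\eta'$, no bond in conflict with $b_0$ is perfect, so a component containing such a bond is a defect. Removing a defect $K$ from $G$ shows that it occurs with probability at most $\eps^{|K|}$. Summing over $K$, we see that the probability on the right is at least $1/2$ for small $\eps$.

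By Lemma~\ref{lem_order}, the probability on the left is at least $3/4$ for $\kappa=(1,0)$ and at most $1/4$ for $\kappa=(1,1)$. Since $|\partial\eta|-|\partial\eta'|=4d-2$, letting $\De\uparrow\Z^d$ in~\eqref{eq_lim} gives, for all $n\ge10$,
\begin{equation}\label{eq_gap}
\lambda\,\e^{-(8d-4)\beta}\,\frac{Z(\eta')}{Z(\eta)}\quad
\begin{cases}\ge3/4&\text{if }\eta=\eta_n^{(1,0)},\\[2pt] \le1/2&\text{if }\eta=\eta_n^{(1,1)}.\end{cases}
\end{equation}

Suppose that $\mu_t$ has a quasilocal specification $\gamma$, and let $\La$ consist of the two sites of $b_0$. For finite $\eta$, continuity and the DLR equations show that $\mu_t(\zeta_\La|\eta_{\De\setminus\La})\to\gamma_\La(\zeta_\La|\eta)$ as $\De\uparrow\Z^d$. By Lemma~\ref{lem_vac}, $\gamma_\La(\zeta_\La|\eta)$ is then proportional to $z^{|\zeta|}Z(\zeta\cup(\eta\setminus\La))$ for $\zeta\subset\La$. Adding one particle changes $Z$ by a factor between $\e^{-4d\beta}$ and $\e^{4d\beta}$, so these probabilities are bounded away from zero, uniformly over finite $\eta$.

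It follows that
$$\frac{Z(\eta')}{Z(\eta)}=\frac{\gamma_\La(\eta'_\La|\eta)}{\gamma_\La(\eta_\La|\eta)}$$
has a limit as $\eta\to\chi$ through finite configurations. Both $\eta_n^{(1,0)}$ and $\eta_n^{(1,1)}$ converge to $\chi$, which contradicts~\eqref{eq_gap}.\qed

\end{document}
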